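# Axisymmetric Black Hole Mergers, Unavoidable Area Growth and Maximum Final Spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have suggested that the merger of two black holes of equal mass cannot leave a nearly extremal remnant. We prove this for axisymmetric vacuum mergers, assuming a maximal slicing and the standard picture of an event horizon that settles to Kerr. The spins, separation, velocities and incoming axisymmetric radiation are arbitrary. If the holes carry angular momenta $J_1,J_2>0$ with sum $J$, the final horizon area exceeds $8\pi J+10\pi J_1J_2/J$. The second term is new and is forced by the passage from two horizons to one. For equal irreducible masses and any spins, the final black hole of mass $M_h$ has $a/M_h<0.9691$, where earlier theorems give only $a/M_h\le1$. Orbiting binaries are not covered.

---

Since binary black holes were first evolved through merger, simulations have been used to ask how fast the remnant can spin. Washik *et al.* [1] found a peak $a/M_h\approx0.823$ along a sequence of equal-mass, nonspinning encounters. They attributed it to the distorted state through which a merger must pass, and conjectured that no merger of equal masses ends close to $a/M_h=1$. Sperhake *et al.* [2] then reached about $0.95$ in high-energy collisions and made the opposite conjecture. The largest simulated value for equal masses that we know of is $0.9866$, from orbiting holes with aligned spins [3]. Estimates for quasicircular orbits are given in Ref. [4].

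A simulation bounds the maximum spin only from below. The tools for bounding it from above are the area theorem [5,6] and the axisymmetric inequality $A\ge8\pi|J|$ [7,8]. They allow two equal, nearly extremal holes to merge reversibly into a nearly extremal one, so they leave no gap below $a/M_h=1$. Siino [9] refined Hawking's area estimate for nonspinning head-on collisions, but we know of no theorem that gives such a gap for arbitrary spins. Some restriction on the class of spacetimes is to be expected: Czimek [10] has shown that nonaxisymmetric radiation can turn a Schwarzschild black hole into an exactly extremal one.

We consider axisymmetric mergers and prove the conjecture of Ref. [1] for them. We use $G=c=1$ and make the following assumptions.

(i) The spacetime is smooth and vacuum, with a rotational Killing field $\xi$ of period $2\pi$. For $t\ge0$ it is foliated by invariant maximal slices $\Sigma_t$. These have the topology of two-puncture data, $\mathbb R^3$ minus two points of the axis. All three ends are asymptotically flat, uniformly on bounded time intervals.

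(ii) The event horizon of the outer end has its usual properties. Its section $H_t\subset\Sigma_t$ is compact and rectifiable, separates the outer end from the punctures, and is the boundary of the connected exterior region. The sections stay in a compact set for bounded $t$, and their area is nondecreasing [5,6]. They need not be smooth during the merger.

(iii) $H_0$ consists of two disjoint spheres of areas $A_1,A_2$, one around each puncture. At late times $H_t$ is a single smooth sphere with nonnegative mean curvature in $\Sigma_t$, as it is when ingoing light rays converge. It settles to a Kerr horizon, extremal or not, of mass $M_h$ and area $A_h$. By this we mean that its area converges and that the norm and twist potential of $\xi$ on it converge uniformly.

The Komar angular momenta $J_1,J_2$ of the punctures are conserved, so the remnant has $J=J_1+J_2$. We orient the axis so that $J>0$, the case $J=0$ being trivial.

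Our main result is that, *under (i)–(iii), every merger with $J_1,J_2>0$ satisfies*

$$
A_h>8\pi J+10\pi\,\frac{J_1J_2}{J}. \tag{1}
$$

The spin of a Kerr black hole is

$$
\frac{a}{M_h}=\frac{2\lambda}{1+\lambda^2},\qquad \lambda=\frac{A_h}{8\pi J}\ge1, \tag{2}
$$

which decreases with $\lambda$. For $J_1=J_2$, Eq. (1) gives $\lambda>21/16$ and $a/M_h<672/697\approx0.964$.

There is also a bound that depends only on the irreducible masses $m_i=\sqrt{A_i/16\pi}$. Let $\sigma=\max(A_1,A_2)/(A_1+A_2)$. *For spins of any size and sign, $\lambda$ exceeds the positive root of*

$$
5\sigma^2\lambda^2+(4-5\sigma)\lambda-4=0. \tag{3}
$$

For equal masses the root is $(\sqrt{89}-3)/5$, which gives $a/M_h<0.9691$. Mass ratios $3/4$ and $1/2$ give $a/M_h<0.9813$ and $0.9939$.

The proof takes place in the two-dimensional space of orbits of $\xi$, where areas become lengths. The reduction is classical [11], and positivity properties of this quotient were used by Reiris [12]. We also borrow Calabi's barrier method [13] and the angle comparisons of Toponogov and Alexandrov [14]. The new ingredients are comparison estimates that involve the angular momentum, and their use to obstruct the motion of the horizon.

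Fix a late time $T$. In each end choose a large invariant sphere that lies beyond the horizon and is strictly mean-convex toward that end for all $t\le T$. On each slice, the orbit space of the region between the spheres is a hexagon $Q$. Three sides come from the spheres. The other three are the northern, central and southern parts of the axis, which we call $N$, $C$ and $S$.

Let $X=|\xi|^2$, and let $\omega$ be the twist potential [15]. It is constant on each part of the axis, with

$$
\omega_N=4J,\qquad \omega_C=4(J_2-J_1),\qquad \omega_S=-4J .
$$

Write the metric of the slice as $q+X(d\phi+\mathcal A)^2$, and give $Q$ the metric $h=Xq$. The area of a surface of revolution is $2\pi$ times the $h$-length of its meridian. Its mean curvature has the sign of the geodesic curvature of the meridian. In particular, the three spheres give strictly convex sides of $Q$.

Let $\mathcal K$ be the Gauss curvature of $h$. Dropping the nonpositive term in $d\mathcal A$, the scalar curvature of the slice obeys $R\le2X\mathcal K-|dX|_q^2/(2X^2)$. On a maximal slice the Hamiltonian constraint and the mixed components of the extrinsic curvature give $R=K_{ab}K^{ab}\ge|d\omega|_q^2/(2X^2)$. Therefore

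$$
\mathcal K\ge\frac{|dX|^2+|d\omega|^2}{4X^2}. \tag{4}
$$

From here on, norms, lengths and Laplacians refer to $h$. For $i,j\in\{N,C,S\}$ define

$$
B_i=X+\frac{(\omega-\omega_i)^2}{X},\qquad \ell_{ij}=\tfrac12|\omega_i-\omega_j| .
$$

The function $\ln B_i$ has unit gradient in the hyperbolic metric $(dX^2+d\omega^2)/X^2$. This fact and the Cauchy–Schwarz inequality give, respectively,

$$
\mathcal K\ge\tfrac14|d\ln B_i|^2,\qquad B_iB_j\ge4\ell_{ij}^2 . \tag{5}
$$

Each part of the axis has zero length, so we collapse it to a point. Then $Q$ is a closed disk and a compact length space, and shortest paths exist. Let $d_i$ be the distance from axis $i$. Regularity at that axis gives $|dX|\to2$ and $\omega-\omega_i=O(X^{3/2})$, so

$$
B_i/(2d_i)\to1\quad\text{as }d_i\to0. \tag{6}
$$

Call a shortest path from axis $i$ to a point $p$ *direct* if it meets no other axis. A direct path is a geodesic of $h$. It can touch a convex side only at $p$, and then transversally. We write $n_i$ for its unit tangent at $p$.

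The first estimate controls the Laplacian of $d_i$.

*(A) Given a direct path to a point $p$ off the axis and $\epsilon>0$, there is a smooth function $\bar d\ge d_i$ near $p$, with $|\nabla\bar d|=1$, such that at $p$*

$$
\bar d=d_i,\qquad\nabla\bar d=n_i,\qquad \Delta\bar d\le\frac1{d_i}-\frac{B_i}{4d_i^2}+\epsilon . \tag{7}
$$

To prove this, parametrize the path $\gamma$ by arclength $s\in(0,d]$. For small $s_0>0$, let $\bar d$ be $s_0$ plus the length of the geodesics from $\gamma(s_0)$ that lie close to $\gamma$. It is smooth near $p$, because $\gamma$ minimizes on a longer interval.

Along $\gamma$, the Laplacian $\kappa_{s_0}$ of $\bar d$ solves $\kappa'=-\kappa^2-\mathcal K$. Since $\mathcal K\ge0$, it is nonincreasing in $s$ and lies between $-1/(d-s)$ and $1/(s-s_0)$. As $s_0\to0$ it decreases to a solution $\kappa\le1/s$ on $(0,d)$. Put $P=4s(1-s\kappa)\ge0$ and $\beta=\ln B_i$. By Eq. (5),

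$$
P'=\frac{P^2}{4s^2}+4s^2\mathcal K\ \ge\ \frac{P^2}{4s^2}+s^2\beta'^2\ \ge\ P\beta' . \tag{8}
$$

Thus $P/B_i$ is nondecreasing, and it has a limit $p_0\ge0$ as $s\to0$.

By Eq. (6), $P=2p_0s+o(s)$ and $\beta=\ln2s+o(1)$. Integrating by parts,

$$
\int_0^s u^2\beta'^2\,du\ge\int_0^s(2u\beta'-1)\,du=s+o(s).
$$

The first inequality in Eq. (8), integrated from $0$ to $s$, now gives $2p_0\ge p_0^2+1$. Hence $p_0=1$ and $P\ge B_i$, which says that $\kappa\le1/s-B_i/(4s^2)$. Since $\kappa_{s_0}(d)\le\kappa_{s_0}(s)$, letting $s_0\to0$ and then $s\to d$ proves (A).

Suppose that direct paths from two axes end at $p$. By Eq. (5), $B_i/(4d_i^2)+B_j/(4d_j^2)\ge\ell_{ij}/(d_id_j)$. Their barriers can therefore be chosen with

$$
\Delta(\bar d_i+\bar d_j)\le\frac{d_i+d_j-\ell_{ij}}{d_id_j}+\epsilon . \tag{9}
$$

At an interior point of a shortest path between the two axes that misses the third, $\bar d_i+\bar d_j$ has a minimum, so the left side is nonnegative. A shortest path through the third axis splits into two such paths. In either case

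$$
\operatorname{dist}(i,j)\ge\ell_{ij}. \tag{10}
$$

This recovers the known inequality $A\ge8\pi|J|$ [7], in the form that applies to every invariant sphere in the slice.

The second estimate shows that a path which nearly saturates Eq. (10) cannot have a sharp corner. For $|x-y|<\ell\le x+y$, put $z=(x+y-\ell)/2$ and

$$
F_\ell(x,y)=\int_0^z\frac{u\,du}{(x-z+u)(y-z+u)}
=\int_0^1\frac{s\,ds}{(x/z-1+s)(y/z-1+s)} . \tag{11}
$$

The first form shows that $(\partial_x+\partial_y)F_\ell=z/(xy)$. The second shows that $F_\ell$ increases with $x$ when $y<\ell$, and with $y$ when $x<\ell$. At a point $p$, let $2\varphi_{ij}\in[0,\pi]$ be the smallest angle between $n_i$ and $n_j$, taken over all pairs of shortest paths.

*(B) Let $\ell=\ell_{ij}$, and let $D$ be a relatively closed subset of $\{|d_i-d_j|<\ell\}$. Assume that all shortest paths from $i$ and $j$ to points of $D$ are direct. Assume also that, at each point of $D$ with $\varphi_{ij}<\pi/2$, the geodesic in the direction $-(n_i+n_j)$ of a pair with the smallest angle stays in $D$ for a short time. Then on $D$*

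$$
\sin\varphi_{ij}\ge\exp[-F_\ell(d_i,d_j)]. \tag{12}
$$

For the proof, drop the indices on $\varphi$ and $F$. Note that $\varphi>0$, since otherwise one path would contain the other and would not be direct. Limits of shortest paths are shortest paths, so $\varphi$ is lower semicontinuous.

Suppose that Eq. (12) fails somewhere. For small $\eta>0$ the function

$$
V=e^{F}\sin\varphi+\eta\left[d_i+d_j+\frac1{\ell^2-(d_i-d_j)^2}\right]
$$

then attains a minimum less than $1$ at some $p\in D$. There $\varphi<\pi/2$. Take a pair with the smallest angle, and let $c(\tau)$ be the unit-speed geodesic from $p$ with initial tangent $v$ along $-(n_i+n_j)$.

By the first variation formula, the derivative of $d_i$ along $v$ is the least value of $\langle n,v\rangle$ over the final tangents $n$ of all shortest paths from $i$. This value is $-\cos\varphi$, because a smaller one would give a tangent at an angle less than $2\varphi$ from $n_j$. The same holds for $d_j$. Hence $d_i-d_j$ changes by $o(\tau)$, and

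$$
F(c(\tau))=F(p)-\tau k\cos\varphi+o(\tau),\qquad k=\frac{z}{d_id_j}\bigg|_p . \tag{13}
$$

Each barrier has a gradient of unit length, so its second derivative along $c$ at $p$ is $\sin^2\varphi$ times its Laplacian. By Eq. (9), for any $\epsilon>0$ the Lipschitz function $G=(d_i+d_j)\circ c$ satisfies

$$
G(\tau)\le G(0)-2\tau\cos\varphi+\tau^2(k\sin^2\varphi+\epsilon)
$$

for small $\tau$. There are therefore arbitrarily small $\tau>0$ at which $d_i\circ c$ and $d_j\circ c$ are differentiable and

$$
G'(\tau)\le-2\cos\varphi+2\tau(k\sin^2\varphi+\epsilon).
$$

At such a point $G'=\langle n_i+n_j,\dot c\rangle$ for any pair of shortest paths. The half-angle $\varphi_\tau$ there satisfies $2\cos\varphi_\tau\ge-G'$, so

$$
\sin\varphi_\tau\le\sin\varphi+\tau(k\sin\varphi\cos\varphi+\epsilon\cot\varphi)+o(\tau). \tag{14}
$$

The terms in $k$ from Eqs. (13) and (14) cancel in $V$, leaving

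$$
V(c(\tau))-V(p)\le\tau\,(\epsilon\,e^F\cot\varphi-2\eta\cos\varphi)+o(\tau).
$$

This is negative for small $\epsilon$. Since $c(\tau)\in D$, we have a contradiction, and (B) follows.

Three directions in a plane cannot all make large angles with one another, and this produces a forbidden set. Take $J_1,J_2>0$ and define

$$
\ell_1=4J_1,\quad \ell_2=4J_2,\quad \ell_0=4J,\quad \mu=\frac{\ell_1\ell_2}{\ell_0},
$$

$$
L_N=\ell_1+\tfrac58\mu,\qquad L_S=\ell_2+\tfrac58\mu .
$$

Here $\ell_1,\ell_2,\ell_0$ are $\ell_{NC},\ell_{CS},\ell_{NS}$. Note that $\mu<\min(\ell_1,\ell_2)$ and $L_N,L_S<\ell_0$. The right side of Eq. (1) is $2\pi(L_N+L_S)$.

*(C) There is a number $r\in(5\mu/8,\mu)$, depending only on $J_1$ and $J_2$, such that $d_C\ne r$ throughout the set*

$$
W=\{d_N\le L_N,\ d_S\le L_S\}.
$$

We first fix $r$. Let $\delta(F)=\arccos e^{-F}$, an increasing concave function with $\delta(F)\le\sqrt{2F}$. Equation (12) reads $\varphi\ge\pi/2-\delta(F)$. Put

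$$
F_1=F_{\ell_1}(L_N,r),\qquad F_2=F_{\ell_2}(L_S,r),\qquad F_0=F_{\ell_0}(L_N,L_S).
$$

We need

$$
\delta(F_1)+\delta(F_2)+\delta(F_0)<\pi/2 . \tag{15}
$$

By continuity it is enough to check this at $r=\mu$ and then decrease $r$ slightly.

Let $j_i=J_i/J$, so that $j_1+j_2=1$. At $r=\mu$, both $F_1$ and $F_2$ have $z=13\mu/16$. Substituting $w=13s$ in Eq. (11) gives

$$
F_1+F_2=\int_0^{13}\frac{w}{3+w}\,[f(j_1)+f(j_2)]\,dw,\qquad f(j)=\frac{j}{16+(w-3)j}.
$$

For $w\ge3$ the function $f$ is concave, so the bracket is at most $2f(1/2)=2/(29+w)$. For $w\le3$ it is convex, so the bracket is at most $f(0)+f(1)=1/(13+w)$. The latter exceeds $2/(29+w)$ by at most $(3-w)/377$. Using $w/(3+w)\le w/3$ in this correction,

$$
F_1+F_2\le\frac1{13}\left(29\ln\frac{42}{29}-3\ln\frac{16}3\right)+\frac3{754}<0.444 .
$$

For $F_0$ we have $z=5\mu/8$, and $j_1j_2\le1/4$ gives

$$
F_0=\int_0^1\frac{s\,ds}{\big(\frac8{5j_1}+s\big)\big(\frac8{5j_2}+s\big)}
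\le\int_0^1\frac{s\,ds}{\big(\frac{16}5+s\big)^2}=\ln\frac{21}{16}-\frac5{21}<0.034 .
$$

The left side of Eq. (15) is thus at most $2\delta(0.222)+\sqrt{0.068}<1.286+0.261=1.547<\pi/2$.

Now suppose that some $p\in W$ has $d_C=r$. Apply (B) to the axes $N,C$ on

$$
D=\{d_N\le L_N,\ d_C\le r,\ |d_N-d_C|<\ell_1\}.
$$

This set contains $p$, because $L_N-r<\ell_1$ and $r<\ell_1$. By Eq. (10), a shortest path from one of these axes through the other would force $|d_N-d_C|\ge\ell_1$. A shortest path through $S$ would force $d_N\ge\ell_0$ or $d_C\ge\ell_2$. All paths are therefore direct. Both distances decrease along $-(n_N+n_C)$, so that geodesic stays in $D$.

The same argument applies to $S,C$. By the monotonicity of $F_\ell$, at every point of $W$ with $d_C=r$,

$$
\varphi_{NC}\ge\frac\pi2-\delta(F_1),\qquad \varphi_{CS}\ge\frac\pi2-\delta(F_2). \tag{16}
$$

Next apply (B) to $N,S$ on $D=W\cap\{d_C\ge r\}$, where $|d_N-d_S|<\ell_0$. A shortest path from $N$ through $C$ would have length at least $\ell_1+r>L_N$. One through $S$ would have length at least $\ell_0>L_N$. So the paths from $N$ are direct, and likewise those from $S$.

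Both $d_N$ and $d_S$ decrease along $-(n_N+n_S)$, so it remains to check that $d_C$ increases in that direction where $d_C=r$. Let $2\psi_1$ and $2\psi_2$ be the angles that any $n_C$ makes with $n_N$ and $n_S$. Equations (15) and (16) give $\psi_1+\psi_2>\pi/2$, with each $\psi_i$ in $(0,\pi/2]$. Hence

$$
\langle n_N+n_S,\,n_C\rangle=2\cos(\psi_1+\psi_2)\cos(\psi_1-\psi_2)<0 ,
$$

and $d_C$ does increase, by the first variation formula. Thus (B) gives $\varphi_{NS}\ge\pi/2-\delta(F_0)$ at $p$.

Adding the three bounds and using Eq. (15), we find $\varphi_{NC}+\varphi_{CS}+\varphi_{NS}>\pi$. But the three angles between three unit vectors in a plane sum to at most $2\pi$. This proves (C).

We now locate the final horizon relative to this forbidden set.

*(D) If $T$ is large enough, then $d_C>r$ on $H_T$.*

On a Kerr horizon put $y=\cos\theta$ and $b=a^2/r_+^2\le1$. The Kerr potentials [15] reduce there to

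$$
X=\frac{4M_h^2(1-y^2)}{1+by^2},\qquad
\omega=2Jy\,\frac{3+b-(1-b)y^2}{1+by^2}.
$$

Since $J\le M_h^2$, they satisfy

$$
16J^2-\omega^2=\frac{4J^2(1-y^2)^2\,[4-(1-b)^2y^2]}{(1+by^2)^2}\le X^2 .
$$

The Kerr horizon therefore lies in the region $X^2+\omega^2\ge\ell_0^2$ of the $(X,\omega)$ plane.

The set $B_C\le4r$ lies in the closed disk $(X-2r)^2+(\omega-\omega_C)^2\le4r^2$. This disk reaches a distance $2r+\sqrt{4r^2+\omega_C^2}$ from the origin. That distance is less than $\ell_0$, because $\omega_C^2=\ell_0^2-4\mu\ell_0$ and $r<\mu$. By (iii), $B_C>4r$ on $H_T$ for large $T$.

Let $p$ be the point of $H_T$ nearest to $C$, and suppose that $d_C(p)\le r$. The shortest path to $p$ is direct, since $r<\min(\ell_1,\ell_2)$. By (A) it has a barrier with $\Delta\bar d<0$ at $p$. The restriction of $\bar d$ to $H_T$ has a minimum at $p$, and $\nabla\bar d$ is the outward normal there. The second derivative of this restriction is $\Delta\bar d$ minus the geodesic curvature of $H_T$. It is negative by (iii), which is impossible at a minimum. This proves (D).

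To prove Eq. (1), suppose that $A_h\le2\pi(L_N+L_S)$, and choose $T$ as in (D). We show that the horizon would have to cross the forbidden set between $t=0$ and $t=T$.

Let $Y_t\subset Q$ be the image of $H_t$ together with the point $C$. Because $H_t$ separates the outer end from the punctures, $Y_t$ contains a continuum joining $N$ to $S$. By the area theorem, its one-dimensional measure is at most $L_N+L_S$. It therefore contains an arc from $N$ to $S$ of no greater length [16].

Call $p\in Y_t$ a *midpoint* if it is joined within $Y_t$ to $N$ by an arc of length at most $L_N$, and to $S$ by an arc of length at most $L_S$. Midpoints exist at every time, and they lie in $W$. If one of the two arcs passes through $C$, then Eq. (10) gives

$$
d_C(p)\le\tfrac58\mu<r. \tag{17}
$$

*At a given time, either all midpoints have $d_C<r$ or all have $d_C>r$.* To see this, suppose that one has $d_C>r$. By Eq. (17) its two arcs miss $C$, and their union contains an arc $\Gamma$ from $N$ to $S$. The exterior is connected, so it lies on the side of $\Gamma$ away from $C$. Its boundary $H_t$ lies in the closure of that side. Thus $C$ is isolated in $Y_t$, and the same reasoning applies to any other arc from $N$ to $S$ in $Y_t$. Each of two such arcs lies on the closed outer side of the other, so they coincide. Hence $\Gamma$ is unique.

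The points of $\Gamma$ within arclength $L_N$ of $N$ and $L_S$ of $S$ form a connected subarc $\Gamma_0\subset W$. Given any midpoint $p$, follow its arc from $N$ to the first point $p'$ that lies on its arc to $S$. The pieces from $N$ to $p'$ and from $p'$ to $S$ form $\Gamma$, so $p'\in\Gamma_0$. The shorter of the two remaining pieces joins $p$ to $p'$ and lies in $W$. All midpoints therefore belong to one connected subset of $W$. By (C), $d_C>r$ on all of it.

Let $I_-$ be the set of times in $[0,T]$ at which some midpoint has $d_C\le r$, and let $I_+$ be the set at which some midpoint has $d_C\ge r$. These sets cover $[0,T]$, and we have just shown that they are disjoint. They are also closed. Indeed, the metrics depend continuously on $t$ and the event horizon is a closed set. By the Arzelà–Ascoli theorem and lower semicontinuity of length, a limit of midpoints is a midpoint.

At $t=0$ the horizon has two components, so every path from $N$ to $S$ in $Y_0$ passes through $C$. Equation (17) then gives $0\in I_-$. By (D), $T\in I_+$. This contradicts the connectedness of $[0,T]$ and proves Eq. (1).

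It remains to derive Eq. (3). Equation (10) applied to the two initial spheres gives $A_i\ge8\pi|J_i|$, and the area theorem gives $A_i\le\sigma A_h$. Thus $|j_i|\le\sigma\lambda$. We claim that

$$
\lambda>1+\tfrac54\,\sigma\lambda\,(1-\sigma\lambda). \tag{18}
$$

If $\sigma\lambda\ge1$, this holds because $\lambda\ge1/\sigma>1$. If $\sigma\lambda<1$, then $j_1$ and $j_2$ both lie in $[1-\sigma\lambda,\sigma\lambda]$. They are therefore positive, with $j_1j_2\ge\sigma\lambda(1-\sigma\lambda)$. Equation (1) reads $\lambda>1+\frac54j_1j_2$, so Eq. (18) holds again. It says that the left side of Eq. (3) is positive, so $\lambda$ exceeds the positive root. That root is greater than $1$ for every mass ratio.

We conclude that *axisymmetric mergers of equal masses have a maximum final spin, and it is at most $0.9691$*. As Ref. [1] anticipated, the obstruction comes from the intermediate state between two holes and one. Here no angular momentum is radiated. Instead, the horizon cannot pass through that state unless its area becomes well larger than the extremal value, and the area theorem makes the excess permanent. For equal angular momenta the excess is more than 31%, however the incoming radiation is tuned.

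We do not claim that the constant $10\pi$ is optimal, and we have not proved that assumptions (i)–(iii) follow from the initial data. The argument also says nothing about the orbiting binaries of Ref. [1], for which the conjecture remains open. Indeed, the value $0.9866$ of Ref. [3] shows that orbital angular momentum can carry a remnant past the axisymmetric limit. So can thin-disk accretion, which reaches about $0.998$ [17].

---

[1] M. C. Washik, J. Healy, F. Herrmann, I. Hinder, D. M. Shoemaker, P. Laguna and R. A. Matzner, arXiv:0802.2520.

[2] U. Sperhake, V. Cardoso, F. Pretorius, E. Berti, T. Hinderer and N. Yunes, Phys. Rev. Lett. **103**, 131102 (2009).

[3] J. Healy, A. Ciarfella and C. O. Lousto, arXiv:2410.20239.

[4] M. Kesden, arXiv:0807.3043.

[5] S. W. Hawking, Phys. Rev. Lett. **26**, 1344 (1971).

[6] P. T. Chruściel, E. Delay, G. J. Galloway and R. Howard, Ann. Henri Poincaré **2**, 109 (2001).

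[7] S. Dain and M. Reiris, arXiv:1102.5215; A. Aceña, S. Dain and M. E. Gabach Clément, arXiv:1012.2413.

[8] J. L. Jaramillo, M. Reiris and S. Dain, arXiv:1106.3743.

[9] M. Siino, arXiv:0909.4827.

[10] S. Czimek, arXiv:2610.35836.

[11] R. Geroch, J. Math. Phys. **12**, 918 (1971); W.-Y. Hsiang and H. B. Lawson, J. Differential Geom. **5**, 1 (1971).

[12] M. Reiris, arXiv:1406.6938.

[13] E. Calabi, Duke Math. J. **25**, 45 (1958).

[14] D. Burago, Yu. Burago and S. Ivanov, *A Course in Metric Geometry* (AMS, 2001).

[15] S. Dain, arXiv:1111.3615.

[16] L. Ambrosio and P. Tilli, *Topics on Analysis in Metric Spaces* (Oxford University Press, 2004), Sec. 4.4.

[17] K. S. Thorne, Astrophys. J. **191**, 507 (1974).
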